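\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}

\title{Pair correlations of orbits by random thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Todd proved that, for suitably mixing interval maps, the number of close pairs in one typical orbit, or between two typical orbits, is asymptotically the same as for i.i.d.\ sequences. We give one short proof of both theorems. Apart from a negligible term, the count is a multiple of an average of counts over well separated sets of times, and on each such set the variance is essentially that of an i.i.d.\ sequence. The proof does not need their assumptions of exponential $4$-mixing and continuous mean scaling.
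\end{abstract}

\maketitle

\section{Introduction}

Uniform distribution describes how often a sequence $(x_n)_n$ in $[0,1]$ visits a fixed interval. Pair correlation statistics look at much smaller scales: for $\beta,s>0$ one counts the pairs $i\neq j$ below $n$ with $|x_i-x_j|\le s/n^\beta$. For i.i.d.\ uniform points and $\beta<2$, this count is almost surely asymptotic to $2sn^{2-\beta}$. A sequence with this behaviour at $\beta=1$ is said to have Poissonian pair correlations, a property stronger than uniform distribution \cite{ALP,GL}.

Birkhoff's theorem says that typical orbits of an ergodic map are distributed like i.i.d.\ sequences at fixed scales, and one may ask whether their pair correlations agree too. For $x\mapsto bx \bmod 1$ this follows from work of Rudnick and Zaharescu \cite{RZ1,RZ2}. Lacunary and independent sequences are also treated in \cite{BPT}, and some other dependent random sequences in \cite{FGW}. The first results for general families of interval maps are due to Baker and Todd \cite{BT}, who proved one theorem for two independent orbits and another for a single orbit. Their method comes from the study of the shortest distance between orbits \cite{BLR,Z,KKPT}; see \cite{Sh} for a recent symbolic counterpart.

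The two theorems have separate proofs in \cite{BT}, and the one orbit proof is much the longer. It expands a second moment as a sum over quadruples of times, and sorts these by their order and by the number and position of their short gaps. The resulting cases are estimated in turn, using a dyadic conditioning and a $4$-mixing hypothesis.

In this paper we prove both theorems at once, in such a way that no quadruple with a short gap ever appears. There are two steps. First, an orbit sampled at well separated times falls in any convex set with almost the same probability as an i.i.d.\ sequence (Lemma~\ref{lem:convex}). Second, there is a random well separated set of times which contains every distant pair with exactly the same probability (Lemma~\ref{lem:thin}). After these steps, the only variance left to compute is that of an i.i.d.\ sequence.

Several of the ingredients have a history. Lemma~\ref{lem:convex} is modelled on estimates of Kirsebom, Kunde and Persson \cite[Lemmas 3.1 and 3.2]{KKP}, which build on \cite{PR} and treat two and three times under mixing for $BV$ against $L^1$. It is also close in spirit to the dependence coefficients of Dedecker and Prieur \cite{DP}. Writing a dependent sum as an average of more independent sums is a method of Hoeffding \cite{H2}, developed by Janson \cite{J}, and our random set is a discrete form of Mat\'ern's hard-core thinning \cite{M}. The i.i.d.\ variance calculation is the classical one for $U$-statistics \cite{H1}. From \cite{BT} we keep the slowly growing gap, the use of early returns for nearby times, and the polynomial subsequence. Our contribution is to use thinning in place of the case analysis.

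\subsection{Definitions and main theorems}

Throughout, $(X,T,\mu)$ denotes a Borel map $T$ of a Borel set $X\subset[0,1]$ which preserves a probability measure $\mu$, and $B(z,r)=[z-r,z+r]$. For probability measures $\mu,\nu$ on $[0,1]$ put
\[
I_{\mu,\nu}(r):=\int\mu(B(z,r))\,d\nu(z)=(\mu\times\nu)\{(u,v):|u-v|\le r\}.
\]
The \emph{correlation dimension} is $C_{\mu,\nu}:=\lim_{r\to0}\log I_{\mu,\nu}(r)/\log r$, when this limit exists. We abbreviate $I_{\mu,\mu}$ and $C_{\mu,\mu}$ to $I_\mu$ and $C_\mu$. If $C_\mu>0$ then $\mu$ has no atoms, since an atom of mass $m$ forces $I_\mu\ge m^2$. So it does not matter below whether balls are open or closed.

\begin{definition}
The system $(X,T,\mu)$ has \emph{exponential mixing for $BV$ against $L^\infty$} if there are $C_0,\theta>0$ such that
\[
\left|\int\psi\cdot\phi\circ T^n\,d\mu-\int\psi\,d\mu\int\phi\,d\mu\right|\le C_0\|\psi\|_{BV}\|\phi\|_\infty\,\e^{-\theta n}
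\]
for all $n\ge1$, $\psi\in BV$ and $\phi\in L^\infty$. Here $\|\psi\|_{BV}=\operatorname{Var}\psi+\|\psi\|_{L^1}$.
\end{definition}

We use this only in the following form: for every interval $P$ and Borel set $A$,
\begin{equation}\label{eq:mix}
|\mu(P\cap T^{-n}A)-\mu(P)\mu(A)|\le 3C_0\,\e^{-\theta n}.
\end{equation}

The first theorem concerns two orbits.

\begin{maintheorem}\label{thm:A}
Let $(X,T_1,\mu_1)$ and $(X,T_2,\mu_2)$ have exponential mixing for $BV$ against $L^\infty$. Suppose that $C_{\mu_1}$, $C_{\mu_2}$ and $C_{\mu_1,\mu_2}$ exist and lie in $(0,\infty)$, and put $C_{\max}:=\max_{a=1,2}\{2C_{\mu_1,\mu_2}-C_{\mu_a}\}$. If $\beta>0$ and $\beta C_{\max}<2$, then for $(\mu_1\times\mu_2)$-a.e.\ $(x,y)$, for all $s>0$,
\[
\lim_{n\to\infty}\frac{\#\{0\le i,j<n:|T_1^ix-T_2^jy|\le s/n^\beta\}}{n^2\int\mu_1(B(z,s/n^\beta))\,d\mu_2(z)}=1.
\]
\end{maintheorem}

For a single orbit, pairs of nearby times must be controlled by a further assumption.

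\begin{definition}
The system $(X,T,\mu)$ has the \emph{early return property} if there are $C_1,D>0$ such that
\begin{equation}\label{eq:early}
\mu\{x:|T^nx-x|<r\}\le C_1r^D\qquad\text{for all }r>0,\ n\ge1.
\end{equation}
The supremum $D_\mu$ of all such $D$ is the \emph{early return exponent}.
\end{definition}

\begin{maintheorem}\label{thm:B}
Let $(X,T,\mu)$ have exponential mixing for $BV$ against $L^\infty$ and the early return property, and suppose that $C_\mu$ exists and is positive. If $\beta\in(0,2/C_\mu)$ and $\beta(C_\mu-D_\mu)<1$, then for $\mu$-a.e.\ $x$, for all $s>0$,
\[
\lim_{n\to\infty}\frac{\#\{0\le i\ne j<n:|T^ix-T^jx|\le s/n^\beta\}}{n^2\int\mu(B(z,s/n^\beta))\,d\mu(z)}=1.
\]
\end{maintheorem}

\begin{remark}\label{rem:compare}
These are the two main theorems of \cite{BT}, with some hypotheses removed. Both theorems there assume a regularity property of $I_{\mu_1,\mu_2}$ called continuous mean scaling. The one orbit theorem also assumes exponential $4$-mixing for intervals, and that $\beta(C_\mu-F_\mu)<1$, where $F_\mu$ is the supremum of those $t$ for which $\sup_z\mu(B(z,r))=\mathcal O(r^t)$. This last condition is in fact automatic, because Lemma~\ref{lem:balls} gives $F_\mu\ge C_\mu/2$.
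\end{remark}

\textit{Structure of the paper:} Section~\ref{sec:reduction} reduces both theorems to Theorem~\ref{thm:general}. Section~\ref{sec:separated} contains the two lemmas on well separated times, and Section~\ref{sec:moment} uses them to prove Theorem~\ref{thm:general}. Section~\ref{sec:apps} gives applications. The proofs of the main theorems rely on none of the cited results.

\textit{Notation:} We write $a\lesssim b$ or $a=\mathcal O(b)$ when $|a|\le cb$ for a constant $c$ independent of $n$, $r$ and the times involved. A set of integers is \emph{$\ell$-separated} if its distinct elements differ by at least $\ell$.

\section{A common statement for one and two orbits}\label{sec:reduction}

Let $(x,y)$ be a random point of $X\times X$, with law $\Prob$ given in one of two ways.
\begin{itemize}
\item In the \emph{two orbit case}, $\Prob=\mu_1\times\mu_2$.
\item In the \emph{one orbit case}, $T_1=T_2=T$ and $\mu_1=\mu_2=\mu$, the point $x$ has law $\mu$, and $y=x$.
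\end{itemize}
Given $r>0$, let $h_{ij}$ be the indicator of the event $|T_1^ix-T_2^jy|\le r$, except that we set $h_{ii}=0$ in the one orbit case. Define
\begin{gather*}
S_n(r):=\sum_{0\le i,j<n}h_{ij},\qquad I(r):=I_{\mu_1,\mu_2}(r),\\
\Delta(r):=\max\Big\{I_{\mu_1}(r)^{1/2},\ I_{\mu_2}(r)^{1/2},\ \sup_{i,j}\E h_{ij}\Big\}>0.
\end{gather*}

\begin{theorem}\label{thm:general}
In either case, suppose that both systems have exponential mixing for $BV$ against $L^\infty$ and that $\mu_1,\mu_2$ have no atoms. Let $\beta>0$ and $\eta\in(0,1)$. Suppose that for each $L>1$ the inequality
\begin{equation}\label{eq:hyp}
\Delta(r)\le n^{1-\eta}I(r)
\end{equation}
holds for all large $n$ and all $r\in W_n:=[L^{-1}n^{-\beta},Ln^{-\beta}]$. Then almost surely, for all $s>0$,
\[
\lim_{n\to\infty}\frac{S_n(s/n^\beta)}{n^2I(s/n^\beta)}=1.
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
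The measures have no atoms, so we need only check \eqref{eq:hyp}. For fixed $L$ we have $r=n^{-\beta+o(1)}$ uniformly on $W_n$.

In Theorem~\ref{thm:A} we have $\E h_{ij}=I(r)$ by invariance, and for $a=1,2$,
\[
I_{\mu_a}(r)^{1/2}/I(r)=n^{\beta(2C_{\mu_1,\mu_2}-C_{\mu_a})/2+o(1)}.
\]
So \eqref{eq:hyp} holds for any $\eta\in(0,1)$ with $\beta C_{\max}/2<1-\eta$.

In Theorem~\ref{thm:B}, choose $D$ satisfying \eqref{eq:early} and $\beta(C_\mu-D)<1$. Invariance gives $\E h_{ij}\le C_1(2r)^D$ for all $i,j$. Hence $\Delta(r)/I(r)\le n^{\kappa+o(1)}$, where $\kappa=\max\{\beta C_\mu/2,\ \beta(C_\mu-D)\}<1$. So \eqref{eq:hyp} holds for any $\eta\in(0,1-\kappa)$.
\end{proof}

The following elementary bounds explain the square roots in $\Delta$. Up to the constant, the first is in \cite[Lemma 3.2]{KKPT}.

\begin{lemma}\label{lem:balls}
For probability measures $\mu,\nu$ on $[0,1]$ and $r>0$,
\[
\sup_z\mu(B(z,r))\le3I_\mu(r)^{1/2}\qquad\text{and}\qquad I_{\mu,\nu}(r)\le3I_\mu(r)^{1/2}I_\nu(r)^{1/2}.
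\]
\end{lemma}

\begin{proof}
Let $Q_k=[kr,(k+1)r)$ for $k\in\mathbb Z$. Then $\sum_k\mu(Q_k)^2\le I_\mu(r)$, and likewise for $\nu$. For $z\in Q_k$ we have
\[
\mu(B(z,r))\le\mu(Q_{k-1})+\mu(Q_k)+\mu(Q_{k+1}),
\]
which gives the first bound. For the second, integrate this inequality against $\nu$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Well separated times}\label{sec:separated}

\subsection{Comparison with an independent sequence}

Convex sets suit the mixing assumption because their sections along lines are intervals, and their sections along hyperplanes are again convex.

\begin{lemma}\label{lem:convex}
Suppose that $(X,T,\mu)$ satisfies \eqref{eq:mix} and that $\mu$ has no atoms. If the times $0\le t_1<\dots<t_d$ are $\ell$-separated and $H\subset\R^d$ is closed and convex, then
\[
\big|\mu\{x:(T^{t_1}x,\dots,T^{t_d}x)\in H\}-\mu^{\otimes d}(H)\big|\le(d-1)\,\varepsilon,
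\]
where $\varepsilon:=(2+6C_0)\,\e^{-\theta\ell/2}$.
\end{lemma}

\begin{proof}
We use induction on $d$. By invariance we may assume $t_1=0$, which also settles the case $d=1$. For $d\ge2$ and $w\in X$ put
\[
V(w)=(T^{t_2-\ell}w,\dots,T^{t_d-\ell}w),\qquad J(w)=\{u\in[0,1]:(u,V(w))\in H\}.
\]
Each $J(w)$ is an interval, possibly empty, and the set to be measured is $G=\{x:x\in J(T^\ell x)\}$.

Partition $[0,1]$ into $K=\lceil\e^{\theta\ell/2}\rceil$ intervals $P_k$, each of $\mu$-measure $1/K$, and let
\[
A_k^-=\{w:P_k\subset J(w)\},\qquad A_k^+=\{w:P_k\cap J(w)\ne\emptyset\}.
\]
These are Borel sets, being the preimages under $V$ of a closed set and of a $\sigma$-compact set respectively. We have
\[
\bigcup_k\big(P_k\cap T^{-\ell}A_k^-\big)\subset G\subset\bigcup_k\big(P_k\cap T^{-\ell}A_k^+\big).
\]
By \eqref{eq:mix}, these disjoint unions have measure within $3C_0K\e^{-\theta\ell}$ of $\frac1K\sum_k\mu(A_k^\pm)$. At most two of the $P_k$ meet $J(w)$ without being contained in it, so $\frac1K\sum_k\one_{A_k^\pm}(w)$ is within $2/K$ of $\mu(J(w))$. Integrating over $w$ gives
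\[
\left|\mu(G)-\int\mu(J(w))\,d\mu(w)\right|\le\frac2K+3C_0K\e^{-\theta\ell}\le\varepsilon.
\]
By Fubini's theorem the integral equals $\int\mu\{w:V(w)\in H_u\}\,d\mu(u)$, where $H_u=\{v:(u,v)\in H\}$ is closed and convex. By induction, this is within $(d-2)\varepsilon$ of $\int\mu^{\otimes(d-1)}(H_u)\,d\mu(u)=\mu^{\otimes d}(H)$.
\end{proof}

\subsection{A thinning argument}

The next lemma passes from a sum over all distant pairs to sums over well separated sets. It involves no dynamics.

\begin{lemma}\label{lem:thin}
For any integer $\ell\ge2$ and any integrable random variables $a_{ij}$, $0\le i,j<n$,
\[
\E\Big|\sum_{|i-j|\ge\ell}a_{ij}\Big|\le(\e\ell)^2\max_\Lambda\,\E\Big|\sum_{i\ne j\in\Lambda}a_{ij}\Big|,
\]
where $\Lambda$ ranges over the $\ell$-separated subsets of $\{0,\dots,n-1\}$.
\end{lemma}

\begin{proof}
On a separate probability space take independent digits $\omega_0,\omega_1,\dots$, each equal to $1$ with probability $1/\ell$ and to $0$ otherwise. Let
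\[
\Lambda_\omega=\{0\le t<n:(\omega_t,\omega_{t+1},\dots,\omega_{t+\ell-1})=(1,0,\dots,0)\}.
\]
Two occurrences of this word cannot overlap, so $\Lambda_\omega$ is $\ell$-separated. Each time belongs to $\Lambda_\omega$ with probability $q=\ell^{-1}(1-1/\ell)^{\ell-1}\ge1/(\e\ell)$. If $|i-j|\ge\ell$, then the events $i\in\Lambda_\omega$ and $j\in\Lambda_\omega$ depend on disjoint sets of digits, so both occur with probability $q^2$. Therefore
\[
\sum_{|i-j|\ge\ell}a_{ij}=q^{-2}\,\E_\omega\sum_{i\ne j\in\Lambda_\omega}a_{ij},
\]
and the lemma follows from the triangle inequality in $L^1$.
\end{proof}

\section{The moment argument}\label{sec:moment}

In this section we work under the assumptions of Theorem~\ref{thm:general}. We may take the same constants $C_0,\theta$ for both systems.

\subsection{The moment estimate}

\begin{proposition}\label{prop:moment}
If $n\ge3$ and $r>0$ satisfy \eqref{eq:hyp}, then $I(r)\ge1/(3n^2)$ and
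\[
\E\left|\frac{S_n(r)}{n^2I(r)}-1\right|\lesssim n^{-\eta/3}.
\]
\end{proposition}

\begin{proof}
Drop $r$ from the notation and let $M=\max_{a=1,2}\sup_z\mu_a(B(z,r))$. Lemma~\ref{lem:balls} and \eqref{eq:hyp} give
\begin{equation}\label{eq:MI}
M\le3\Delta\le3n^{1-\eta}I,\qquad I\le3\Delta^2\le3n^{2-2\eta}I^2.
\end{equation}
Since $I>0$ by \eqref{eq:hyp}, the second bound implies $I\ge1/(3n^2)$.

Put $\ell=\lceil(\log n)^2\rceil$. In the sum $S_n-n^2I=\sum_{i,j}(h_{ij}-I)$ there are at most $2n\ell$ terms with $|i-j|<\ell$, and each has $\E|h_{ij}-I|\le\Delta+I\le2n^{1-\eta}I$. Applying Lemma~\ref{lem:thin} to the remaining terms, we find an $\ell$-separated set $\Lambda\subset\{0,\dots,n-1\}$ such that
\begin{equation}\label{eq:split}
\E|S_n-n^2I|\le4\ell n^{2-\eta}I+(\e\ell)^2\,(\E U^2)^{1/2},\qquad U:=\sum_{i\ne j\in\Lambda}(h_{ij}-I).
\end{equation}

We now replace the orbits by an i.i.d.\ sequence. Let $(\xi_t,\zeta_t)$, $t\in\Lambda$, be independent pairs with law $\Prob$. Let $\tilde h_{ij}$ be the indicator of $|\xi_i-\zeta_j|\le r$, so that $\E\tilde h_{ij}=I$ for $i\ne j$, and put $\tilde U=\sum_{i\ne j\in\Lambda}(\tilde h_{ij}-I)$. For $i\ne j$ and $i'\ne j'$ in $\Lambda$, the condition $h_{ij}h_{i'j'}=1$ is a system of non-strict linear inequalities in the orbit points, and so defines a closed convex set. Lemma~\ref{lem:convex} therefore gives
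\begin{equation}\label{eq:compare}
\E(h_{ij}h_{i'j'})=\E(\tilde h_{ij}\tilde h_{i'j'})+\mathcal O(\e^{-\theta\ell/2}).
\end{equation}
Indeed, in the one orbit case we apply the lemma once, at the distinct times among $i,j,i',j'$. In the two orbit case we apply it to $T_1$ with $y$ fixed, then to $T_2$ with $\xi_i,\xi_{i'}$ fixed, and use Fubini's theorem. Taking $(i',j')=(i,j)$ in \eqref{eq:compare} also gives $\E h_{ij}=I+\mathcal O(\e^{-\theta\ell/2})$. Expanding the squares, we obtain
\[
\E U^2=\E\tilde U^2+\mathcal O(n^4\e^{-\theta\ell/2}).
\]

Finally, $\E\tilde U^2$ is the sum of the covariances of $\tilde h_{ij}$ and $\tilde h_{i'j'}$. Each is at most $\E(\tilde h_{ij}\tilde h_{i'j'})$, and vanishes if $\{i,j\}$ and $\{i',j'\}$ are disjoint. In at most $2n^2$ terms these sets are equal, and the covariance is at most $I$. In at most $4n^3$ terms they share exactly one element. Then one of $\xi_i,\zeta_j$ is independent of the other three variables, and integrating it out first gives $\E(\tilde h_{ij}\tilde h_{i'j'})\le M\,\E\tilde h_{i'j'}=MI$. Thus
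\[
\E U^2\le2n^2I+4n^3MI+\mathcal O(n^4\e^{-\theta\ell/2})\lesssim n^{4-\eta}I^2.
\]
Here we used \eqref{eq:MI}, the bound $I\ge1/(3n^2)$, and the fact that $\e^{-\theta\ell/2}$ decays faster than any power of $n$. Now \eqref{eq:split} gives $\E|S_n-n^2I|\lesssim\ell^2n^{2-\eta/2}I\lesssim n^{2-\eta/3}I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

It remains to use that $S_n(r)$ is non-decreasing in both $n$ and $r$. As in the proof of the Glivenko--Cantelli theorem, we space the radii according to the values of $I$. This is why continuous mean scaling is not needed.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix integers $L\ge2$ and $p\ge12/\eta$, and put $n_k=k^p$. Throughout, $k$ is large enough for Proposition~\ref{prop:moment} to apply to $n_k$ and every $r\in W_{n_k}$.

The function $I$ is non-decreasing, and it is continuous because $\mu_1$ has no atoms. On $W_{n_k}$ it takes values in $[1/(3n_k^2),1]$. So we can divide $W_{n_k}$ into $\mathcal O(k\log k)$ closed intervals, across each of which $I$ grows by a factor of at most $1+1/k$. Let $R_k$ be the set of their endpoints. By Proposition~\ref{prop:moment},
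\[
\sum_k\E\max_{r\in R_k}\left|\frac{S_{n_k}(r)}{n_k^2I(r)}-1\right|\lesssim\sum_k(k\log k)\,k^{-4}<\infty,
\]
so almost surely these maxima tend to $0$. Each $r\in W_{n_k}$ lies between two consecutive points $r'\le r''$ of $R_k$. Then $S_{n_k}(r')\le S_{n_k}(r)\le S_{n_k}(r'')$, while $I(r')$ and $I(r'')$ are within a factor $1+1/k$ of $I(r)$. Hence, almost surely,
\begin{equation}\label{eq:uniform}
\sup_{r\in W_{n_k}}\left|\frac{S_{n_k}(r)}{n_k^2I(r)}-1\right|\longrightarrow0.
\end{equation}

Suppose that \eqref{eq:uniform} holds and let $s\in(1/L,L)$. Given $n$, put $r=s/n^\beta$ and choose $k$ with $n_k\le n<n_{k+1}$. Since $n_{k+1}/n_k\to1$, for large $n$ the radius $r$ lies in both $W_{n_k}$ and $W_{n_{k+1}}$. The inequalities $S_{n_k}(r)\le S_n(r)\le S_{n_{k+1}}(r)$ now give $S_n(r)/(n^2I(r))\to1$. Intersecting the sets of full measure over all integers $L\ge2$ completes the proof.
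\end{proof}

\begin{remark}
Theorem~\ref{thm:general} also yields the more general two orbit statement \cite[Theorem 2.1]{BT}. That result assumes $n^2I(s/n^\beta)\gtrsim n^\gamma$ and $n^2I_{\mu_a}(s/n^\beta)\lesssim n^\alpha$ for each $s>0$ and $a=1,2$, where $\alpha<2\gamma$. Taking $s=1/L$ and $s=L$ respectively gives \eqref{eq:hyp} for any $\eta<\min\{1,\gamma-\alpha/2\}$.

Atoms are allowed there, but they cause no difficulty. By \eqref{eq:mix}, a measure with an atom is the point mass at a fixed point, and for such a measure Lemma~\ref{lem:convex} is trivial. Moreover $I$ is continuous unless both measures are point masses, in which case $S_n=n^2I$ almost surely.
\end{remark}

\section{Applications}\label{sec:apps}

\subsection{Absolutely continuous measures}

\begin{corollary}\label{cor:acip}
Let $\beta\in(0,2)$, and let each system below have exponential mixing for $BV$ against $L^\infty$.
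\begin{enumerate}
\item[(a)] If $\mu_1,\mu_2$ have densities $\rho_1,\rho_2\in L^2$ with $\int\rho_1\rho_2\,dz>0$, then for $(\mu_1\times\mu_2)$-a.e.\ $(x,y)$, for all $s>0$,
\[
n^{\beta-2}\,\#\{0\le i,j<n:|T_1^ix-T_2^jy|\le s/n^\beta\}\to2s\int\rho_1\rho_2\,dz.
\]
\item[(b)] If $\mu$ has a density $\rho\in L^2$ and the early return property holds with $D_\mu\ge1/2$, then for $\mu$-a.e.\ $x$, for all $s>0$,
\[
n^{\beta-2}\,\#\{0\le i\ne j<n:|T^ix-T^jx|\le s/n^\beta\}\to2s\int\rho^2\,dz.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Extend the densities by zero to $\R$. Then $I_{\mu_1,\mu_2}(r)=\int_{-r}^rg(t)\,dt$, where $g(t)=\int\rho_1(z+t)\rho_2(z)\,dz$. Translation is continuous in $L^2$, so $g$ is continuous and $I_{\mu_1,\mu_2}(r)\sim2r\int\rho_1\rho_2\,dz$ as $r\to0$. The same applies to $I_{\mu_1}$, $I_{\mu_2}$ and $I_\mu$. All the correlation dimensions therefore equal $1$, and Theorems~\ref{thm:A} and \ref{thm:B} apply.
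\end{proof}

The hypotheses are checked in \cite[Section 5.1]{BT} for the absolutely continuous invariant measures of the Gauss map and of the Gibbs--Markov maps considered there. So we recover the two corollaries of \cite{BT} for these maps.

\subsection{Cookie cutters}

If $D_\mu\ge C_\mu/2$, then Theorem~\ref{thm:B} covers every $\beta\in(0,2/C_\mu)$. By Remark~\ref{rem:compare}, this happens whenever $D_\mu\ge F_\mu$. In \cite[Section 5.3]{BT} that inequality is verified, along with the other hypotheses of Theorem~\ref{thm:B}, for equilibrium states of H\"older potentials on cookie cutters. All of these measures therefore have the i.i.d.\ asymptotics for every $\beta\in(0,2/C_\mu)$.

\end{document}
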